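\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Morawetz's estimate for sound-hard obstacles]
{Morawetz's estimate for sound-hard obstacles:\\
star-shaped planar boundaries with H\"older normals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
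We prove the nontrapping resolvent estimate for the Neumann problem outside
every star-shaped planar obstacle of class $C^{1,\alpha}$, $\alpha>2/3$.
For this boundary condition the boundary term of the Rellich identity has no
sign, and at this regularity there is no curvature with which to define a
generalized ray flow. We use a Rellich identity whose multiplier is built from
the solution and vanishes on the boundary. The same argument gives high
frequency observability for Neumann quasimodes in bounded planar
$C^{1,\alpha}$ domains under the multiplier condition.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is high frequency scattering by a sound-hard
obstacle with a boundary of low regularity. Let $\Omega\subset\R^2$ be the
exterior of a Jordan curve $\Gamma$, and let $\nu$ be the unit normal pointing
into $\Omega$. Given $f\in L^2(\Omega)$ with bounded support, we consider the
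solution of
\begin{equation}\label{helm}
\left\{\begin{array}{l}
(\Delta+k^2)u=f \ \text{ in }\Omega,\\[2pt]
\partial_\nu u=0 \ \text{ on }\Gamma
\end{array}\right.
\end{equation}
that satisfies the outgoing radiation condition. The boundary condition is
understood in the weak sense. We write $\Omega_R=\Omega\cap\{|x|<R\}$. The
\emph{nontrapping estimate} is the bound
\begin{equation}\label{NT}
\|\nabla u\|_{L^2(\Omega_R)}+k\|u\|_{L^2(\Omega_R)}\le C\|f\|_{L^2(\Omega)},
\qquad \supp f\subset\overline{\Omega_R},
\end{equation}
with $C$ independent of $k\ge k_0>0$.

For the Dirichlet condition, \eqref{NT} holds outside every star-shaped
obstacle. This goes back to Morawetz \cite{Mo1} and Morawetz--Ludwig
\cite{ML}, and no smoothness is needed \cite{CM}. The proof is a Rellich
identity with boundary term $\int_\Gamma(x\cdot\nu)|\partial_\nu u|^2$. For the
Neumann condition the same identity produces
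\begin{equation}\label{pressure}
\int_\Gamma (x\cdot\nu)\,\big(k^2|u|^2-|\partial_su|^2\big)\,ds ,
\end{equation}
where $s$ is arclength, and this has no sign. Which Neumann obstacles of low
regularity satisfy \eqref{NT} is an old question; we refer to \cite{CGLS} for
the multiplier method and the role of such estimates in numerical analysis.
Our main result (Theorem \ref{T1}) is that in the plane Morawetz's theorem
holds for the Neumann condition as soon as the normal is H\"older continuous
with exponent greater than $2/3$.

The earlier Neumann results known to us use the curvature of the boundary.
Smooth convex planar obstacles were treated by multipliers in \cite{Mo2,MRS}.
Smooth nontrapping obstacles are covered by the propagation theorem of
Melrose--Sj\"ostrand \cite{MS} together with \cite{Va}, and nontrapping polygons
by \cite{BW}. The propagation of defect measures has been carried out for
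boundaries of class $C^3$ \cite{Bu1} and, with the Dirichlet condition, of
class $C^2$ \cite{BDL}. On a smooth curve, \eqref{pressure} is a matrix
element of the renormalized Dirichlet data of Christianson--Toth--Zelditch
\cite{CTZ}, and its negative part is controlled by the exterior mass estimates
of \cite{CHT}. On a $C^{1,\alpha}$ curve, by contrast, the curvature is only a
distribution, and it need not be a measure on any arc.

\begin{theorem}\label{T1}
Let $\Gamma$ be of class $C^{1,\alpha}$ with $\alpha>2/3$. Suppose that some
$\Phi\in C^2(\R^2)$ with positive definite Hessian satisfies
$\partial_\nu\Phi\ge0$ on $\Gamma$. Then for all $R,k_0>0$ there is a constant
$C$ such that \eqref{NT} holds for all $k\ge k_0$. In particular, \eqref{NT}
holds if the obstacle is star-shaped, that is, if $x\cdot\nu\ge0$ on $\Gamma$.
\end{theorem}

\begin{remark}
No smallness of the H\"older norm is assumed, and no curvature condition is
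imposed. The proof is by contradiction and gives no value for $C$. It uses
two-dimensionality in an essential way. We prove nothing here about higher
dimensions or about $\alpha\le2/3$.
\end{remark}

Along the way we extend Tataru's trace estimate \cite{Ta}, with its exponent
$1/3$, to these boundaries (Proposition \ref{trace}). Together with Theorem
\ref{T1} it controls the solution in terms of its Neumann data.

\begin{corollary}\label{C1}
Under the assumptions of Theorem \ref{T1}, the outgoing solution of
$(\Delta+k^2)u=0$, $\partial_\nu u=g\in L^2(\Gamma)$, satisfies
$\|u\|_{L^2(\Omega_R)}\le Ck^{-2/3}\|g\|_{L^2(\Gamma)}$ for $k\ge k_0$.
\end{corollary}

Theorem \ref{T1} is deduced from a maximum principle for limits of quasimodes.
It takes the place of the propagation theorem.

\begin{theorem}\label{T2}
Let $\Omega\subset\R^2$ be a domain, bounded or not, with compact boundary
$\Gamma$ of class $C^{1,\alpha}$, $\alpha>2/3$. Let $k_j\to\infty$, and let
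$u_j$ solve \eqref{helm} with $k=k_j$ and $f=f_j$. Assume that
$k_j^{-1}f_j\to0$ in $L^2_{\rm loc}(\overline\Omega)$ and that
$|u_j|^2dx$ converges weakly to a Radon measure $m$ on $\overline\Omega$. Let
$\Phi\in C^2(\R^2)$ have positive definite Hessian. If the restriction of
$\Phi$ to $\supp m$ attains its maximum at $x_*$, then $x_*\in\Gamma$ and
$\partial_\nu\Phi(x_*)\le0$.
\end{theorem}

In a bounded domain this yields observability under the multiplier condition
of \cite{Li}.

\begin{corollary}\label{C2}
Let $\Omega$ and $\Phi$ be as in Theorem \ref{T2}, with $\Omega$ bounded. Let
$\omega$ be an open neighbourhood of $\{x\in\Gamma:\partial_\nu\Phi(x)\le0\}$.
Then for all large $k$, all solutions of \eqref{helm} satisfy
\[
\|u\|_{L^2(\Omega)}\le C\big(\|u\|_{L^2(\omega\cap\Omega)}
+k^{-1}\|f\|_{L^2(\Omega)}\big).
\]
\end{corollary}

The proofs begin with Rellich identities cut off in a thin layer, which
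express Cauchy data through interior quantities as in \cite{GL,CTZ}. They give
a bound for the density in \eqref{pressure}, but not its sign. We then use as a
multiplier the momentum flux of the solution between a point and the boundary.
The resulting identity is quadratic in the stress tensor, and its interior term
is positive up to small errors. This step is a stationary analogue of the
bilinear virial identities of Planchon--Vega \cite{PV} and
Colliander--Grillakis--Tzirakis \cite{CGT}, and it is related to Serre's
estimates for determinants of divergence-free tensors \cite{Se}. Informally, it
says that the higher of two independent particles moves along a convex path on
average, whatever the wall below them does. At the point $x_*$ this is
incompatible with the convexity of $\Phi$. The passage from Theorem \ref{T2} to
Theorem \ref{T1} follows the contradiction argument of \cite{Bu2}.

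\section{Rellich identities in conformal coordinates}\label{S2}

We may assume $\alpha<1$, and we fix $\beta$ with $2/3<\beta<\alpha$. We write
$z=x+iy$ and $\la s\ra=(1+s^2)^{1/2}$. Norms without subscript are $L^2$ norms.
In a conformal chart $F$ (see \S\ref{A1}), a solution of \eqref{helm} extends
evenly across $y=0$, and the operator becomes
\[
P=\Delta+k^2w,\qquad w=|a|^2,\qquad a=F' .
\]
In this section and the next, $a:\R^2\to\C$ is any function that is even in
$y$, is holomorphic in $(-2,2)\times(0,2)$, and satisfies
\begin{equation}\label{coef}
|a-1|\le\delta,\qquad |a(z)-a(z')|\le\delta|z-z'|^\alpha,\qquad
|\nabla^na|\le\delta|y|^{\alpha-n}\quad(n=1,2).
\end{equation}
Here $\delta\le\delta_0$, with $\delta_0$ small, and $k$ is large. These
thresholds and the constants implicit in $\lesssim$ depend only on
$\alpha,\beta$. We put $b=1/\bar a$.

Let $v\in H^2(\R^2)$ be even in $y$ and compactly supported in $(-2,2)^2$. Set
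\[
\rho=|v|^2,\qquad e=e_v=|v|^2+k^{-2}|\nabla v|^2,\qquad
\sigma=k^{-1}|Pv|\,e^{1/2}.
\]
For $y>0$ define the stress tensor $S$ by
\[
G=k^{-2}\re(\nabla v\otimes\nabla\bar v),\qquad
L=\tfrac12(w\rho-\tr G),\qquad S=G+L\,I .
\]
Direct computation gives
\begin{gather}
L=-\frac{\Delta\rho}{4k^2}+\frac{\re(\bar v\,Pv)}{2k^2}
 =-\frac{\Delta\rho}{4k^2}+O(\sigma/k),\label{Lid}\\
\dv S=k^{-2}\re(Pv\,\nabla\bar v)+\tfrac12\rho\nabla w .\label{divS}
\end{gather}
Since $v$ is even and belongs to $H^2$, \eqref{Lid} holds on all of $\R^2$. On
$y=0$ we have $S_{12}=0$, and $S_{22}$ equals the \emph{pressure}
\[
p(x)=\tfrac12\big(w|v|^2-k^{-2}|v_x|^2\big)(x,0).
\]
The Euclidean components of the momentum flux are the complex functions
\[
A=b\,(S_{11}+iS_{12}),\qquad B=b\,(S_{12}+iS_{22}).
\]
Because $b$ is antiholomorphic, the terms of $A_x+B_y$ in which $b$ is
differentiated add up to $b_xw\rho=-\frac12b\rho(w_x+iw_y)$. They cancel the
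last term of \eqref{divS}. Hence
\begin{equation}\label{cons}
A_x+B_y=R\ \ (y>0),\qquad |R|\lesssim\sigma,\qquad B(x,0)=ibp .
\end{equation}
Functions of $z$, when written as functions of $x$, are evaluated at $y=0$. The
flux through a vertical line and its tangential component are
\[
N(x)=\int_0^\infty A\,dy,\qquad \mu(x)=\re\big(\bar a(x)N(x)\big).
\]
By \eqref{cons},
\begin{equation}\label{Nprime}
N'=ibp+R_1,\qquad |R_1(x)|\lesssim\int\sigma\,dy .
\end{equation}
We shall assume that, for some $\Lambda\ge1$,
\begin{equation}\label{H}
\iint e\lesssim1,\qquad \sup_y\int e\,dx\lesssim\Lambda k^{2/3},\qquad
\iint\sigma\lesssim\Lambda .
\end{equation}

\begin{lemma}\label{linear}
Assume \eqref{H}. Then:
\begin{enumerate}
\item[(a)] $\iint_{0<y<h}G_{22}\lesssim\Lambda(h^\alpha+k^{-4/3}h^{-1})$ for
$k^{-1}\le h\le1$;
\item[(b)] $|\int gp\,dx|+|\int gN'\,dx|\lesssim\Lambda\|g\|_{C^\beta}$ for all
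$g\in C^\beta(\R)$;
\item[(c)] $\|\mu\|_{L^\infty}\lesssim\Lambda$, and
$\|N(\cdot+t)-N\|_{L^1}\lesssim\Lambda|t|^{1-\beta}$ for $|t|\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\zeta$ be smooth and odd, with $\zeta'\ge0$, $\zeta'=1$ on $[-1,1]$
and $\supp\zeta'\subset[-2,2]$. Multiply the second component of \eqref{divS}
by $\zeta(y/h)$ and integrate over $y>0$. Since
$|\zeta(y/h)w_y|\lesssim h^{\alpha-1}$, we get
\[
\iint_{y>0}\zeta'(y/h)\,(G_{22}+L)\lesssim h(\Lambda+h^{\alpha-1}).
\]
By \eqref{Lid} and two integrations by parts, the term containing $L$ is
$O(\Lambda k^{-4/3}h^{-1}+\Lambda k^{-1})$. This proves (a).

(b) Let $k^{-1}\le\ell\le1$, and suppose first that $g$ is real and
$|g^{(n)}|\le\ell^{-n}$ for $n\le2$. Put $\psi=g(x)\zeta(y/\ell)$, where now
$\zeta\in C_c^\infty(-1,1)$ equals $1$ near $0$. Pair \eqref{cons} with
$X=i\psi\,a(z+i\ell)$. This gives
\[
\int g\,c_\ell\,p\,dx=-\re\iint_{y>0}(\bar AX_x+\bar BX_y+\bar RX),\qquad
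c_\ell(x)=\re\frac{a(x+i\ell)}{a(x)} .
\]
We have $|\nabla a(z+i\ell)|\lesssim\ell^{\alpha-1}$ and
$\bar b(z)a(z+i\ell)=1+O(\ell^\alpha)$. The right side is therefore
\[
-\iint_{y>0}(G_{12}\psi_x+G_{22}\psi_y+L\psi_y)+O(\Lambda+\ell^{\alpha-1}).
\]
Now $|G_{12}|\le(G_{11}G_{22})^{1/2}$, and
$\iint_{0<y<\ell}G_{11}\lesssim\min(1,\Lambda k^{2/3}\ell)$. By (a) and
\eqref{Lid}, the three integrals are bounded respectively by constant multiples
of
\[
\Lambda(\ell^{\alpha/2-1}+k^{-1/3}\ell^{-1}),\qquad
\Lambda(\ell^{\alpha-1}+k^{-4/3}\ell^{-2}),\qquad
\Lambda(k^{-4/3}\ell^{-2}+k^{-1}\ell^{-1}).
\]
Since $\alpha>2/3$ and $\ell\ge k^{-1}$, we conclude that
\begin{equation}\label{block}
\Big|\int g\,c_\ell\,p\,dx\Big|\lesssim\Lambda\ell^{-2/3}.
\end{equation}

Let $\Pi<\infty$ be the supremum of $|\int gp|$ over real $g$ with
$\|g\|_{C^\beta}\le1$. Decompose such a $g$ as $g_*+\sum g_\ell$, summed over
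dyadic $\ell\in[k^{-1},1]$, with $|g_\ell^{(n)}|\lesssim\ell^{\beta-n}$ and
$|g_*|\lesssim k^{-\beta}$. Since $\|p\|_{L^1}\lesssim\Lambda k^{2/3}$, the term
$g_*$ contributes $O(\Lambda)$. By \eqref{coef},
$\|g_\ell(1-c_\ell)\|_{C^\beta}\lesssim\delta\ell^\alpha$. Hence \eqref{block}
gives
\[
\Pi\lesssim\Lambda+\sum_\ell\big(\Lambda\ell^{\beta-2/3}
+\delta\ell^\alpha\Pi\big)\lesssim\Lambda+\delta\Pi .
\]
For small $\delta_0$ this gives $\Pi\lesssim\Lambda$. The bound for $N'$
follows from \eqref{Nprime}.

(c) By \eqref{Nprime},
$\mu(x)=\int_{-\infty}^x\re(i\bar a(x)b(s))\,p(s)\,ds+O(\Lambda)$. The factor
$\re(i\bar a(x)b(s))$ vanishes at $s=x$, so its product with $1_{s<x}$ is
bounded in $C^\alpha$, and (b) applies. For the last bound, pair
$N(\cdot+t)-N$ with a function $\psi$ satisfying $|\psi|\le1$. The result is
$\int gN'$ with $g(s)=\int_{s-t}^s\psi$, and
$\|g\|_{C^\beta}\lesssim|t|^{1-\beta}$.
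\end{proof}

\section{A quadratic Rellich identity and the trace estimate}\label{S3}

\subsection{Smoothing}
Fix a smooth even function $\eta$ with
\[
\int\eta=1,\qquad \supp\hat\eta\subset[-\tfrac1{10},\tfrac1{10}],\qquad
\eta(s)\asymp\la s\ra^{-6},\qquad |\eta'|+|\eta''|\lesssim\eta .
\]
The convolution of a multiple of $\la s\ra^{-6}$ with a nonnegative even
band-limited Schwartz function will do. Put $\eta_t=t^{-1}\eta(\cdot/t)$ and
\[
\eps=k^{-1/(3\beta)},\qquad\text{so that}\qquad k^{-1/2}\ll\eps\ll k^{-1/3},
\quad \eps^{2\alpha}\ll k^{-2/3},
\]
each with a gain of a power of $k$. For a function $h$ on $y>0$, let $[h]$ be
the convolution of its \emph{even} extension with $\eta_\eps(x)\eta_{1/k}(y)$.

In addition to \eqref{H} we assume that $v$ has no nearly vertical component,
in the sense that
\begin{equation}\label{T}
\eta_\eps*\int\rho\,dy\ \lesssim\ \eta_\eps*\int G_{11}\,dy+1 .
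\end{equation}
The constant in \eqref{T} will be absolute. We use the notation
\begin{gather*}
M(x)=\int[e]\,dy,\qquad \sigma_\eps(x)=\eta_\eps*\int\sigma\,dy,\qquad
J=k^{-2}\iint|\nabla[\rho]|^2,\\
Q=\iint[e]^2,\qquad H=\sup\,[e].
\end{gather*}

\begin{lemma}\label{sizes}
Under \eqref{H} and \eqref{T} we have $M\lesssim\Lambda$, and
\begin{gather*}
\int\sup_y\,[e]\,dx\lesssim k^{2/3}J^{1/3}+\Lambda,\qquad
Q\lesssim\Lambda(k^{2/3}J^{1/3}+\Lambda),\\
H\lesssim(\Lambda k^2J/\eps)^{1/3}+\Lambda/\eps .
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{Lid},
$|\eta_\eps*\int L\,dy|\lesssim(k\eps)^{-2}M+\Lambda(k\eps)^{-1}$. Also
$\mu=\int_0^\infty(G_{11}+L)\,dy+O(\delta\int e\,dy)$. Lemma \ref{linear}(c)
therefore gives
\[
\eta_\eps*\int G_{11}\,dy\lesssim\Lambda+(\delta+k^{-1})M .
\]
Since $e=(1+w)\rho-2L$, \eqref{T} gives
$M\lesssim\Lambda+(\delta+k^{-1})M$, and so $M\lesssim\Lambda$.

The same formula for $e$, with \eqref{Lid} and $|\eta''|\lesssim\eta$, shows
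that $[e]\lesssim[\rho]+[\sigma]/k$. Here $[\sigma]/k\lesssim\sigma_\eps$, and
$\sigma_\eps$ has integral $O(\Lambda)$ and supremum $O(\Lambda/\eps)$. Put
$J_1(x)=\int|\partial_y[\rho]|^2dy$. Then $\int J_1\le k^2J$, and
$\sup J_1\lesssim k^2J/\eps$ by Bernstein's inequality in $x$. Integrating
$\partial_y([\rho]^{3/2})$ gives
\[
\sup_y\,[\rho]\lesssim(MJ_1)^{1/3}.
\]
This proves the bound for $H$. The first bound follows from H\"older's
inequality, since $\int\la x\ra^2M\lesssim1$ implies $\int M^{1/2}\lesssim1$.
Finally, $Q\le\sup M\cdot\int\sup_y[e]\,dx$.
\end{proof}

\subsection{The identity}
For $y\ge0$ define
\[
V=V_1+iV_2=\int_y^\infty[A]\,dy' .
\]
Then $|V|\lesssim\Lambda$, $V_y=-[A]$ and $V(\cdot,0)=\eta_\eps*N$. We claim
that
\begin{equation}\label{Vx}
V_x=[B]+O\big(\la y\ra^{-2}\sigma_\eps(x)\big)+K,\qquad
\|K\|_{L^1(y>0)}\lesssim\Lambda k^{-4/3}\eps^{-1}.
\end{equation}
Indeed, the primitive of the even extension of $A$ is
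$\int_{|y|}^\infty A+2\cdot1_{y<0}\int_0^{|y|}A$. By \eqref{cons}, the
$x$-derivative of the first summand is the even extension of
$B+\int_y^\infty R$. After smoothing, the $x$-derivative of the second summand
has $L^1$ norm on $y>0$ at most
\[
C\eps^{-1}\Lambda k^{2/3}\int_0^\infty t\la kt\ra^{-5}dt .
\]
This proves \eqref{Vx}.

For $g\in C_b^1(\R)$ and a constant $\mu_0$, Stokes' formula gives
\begin{equation}\label{stokes}
\iint_{y>0}g\,\im(\bar V_xV_y)
=\iint_{y>0}g'\,(V_1-\mu_0)\im[A]+\int_{y=0}g\,(V_1-\mu_0)\,\partial_xV_2\,dx .
\end{equation}
This is the quadratic Rellich identity. The next proposition bounds its left
side from below.

\begin{proposition}\label{quad}
Assume \eqref{H} and \eqref{T}. Let $\gamma(x)$ be real, bounded and Lipschitz.
Then, for some $c>0$,
\[
\iint_{y>0}\gamma^2\im(\bar V_xV_y)\ \ge\
\frac1{32k^2}\iint\gamma^2|\nabla[\rho]|^2
-C_\gamma k^{-c}(J+\Lambda^2)-C\Lambda\int\gamma^2\sigma_\eps\,dx .
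\]
\end{proposition}

\begin{proof}
Let $e^*$ be the convolution of $e$ with
$k\eps^{-1}\la x/\eps\ra^{-4}\la ky\ra^{-4}$. Since
$\la\cdot\ra^{-4}\lesssim\la\cdot\ra^{-4}*\eta$, we have
$\|e^*\|^2\lesssim Q$. Write
\[
[A]=A^G+\mathcal L,\qquad [B]=B^G+i\mathcal L,\qquad \mathcal L=[bL],
\]
where $A^G=[b(G_{11}+iG_{12})]$ and $B^G=[b(G_{12}+iG_{22})]$. Then
$A^G-iB^G=[b\tr G]=[a\rho]-2\mathcal L$. Consequently
\begin{equation}\label{split}
\im(\overline{[A]}\,[B])=\im(\overline{A^G}B^G)
+\re(\bar{\mathcal L}\,[a\rho])-|\mathcal L|^2 .
\end{equation}

\emph{The first term.} We have $G=\xi_1\otimes\xi_1+\xi_2\otimes\xi_2$ with
$\xi_1=k^{-1}\nabla\re v$ and $\xi_2=k^{-1}\nabla\im v$. Regard these vectors
as complex numbers. Then $A^G=\sum[b\xi_n\re\xi_n]$ and
$B^G=\sum[b\xi_n\im\xi_n]$. Write the product of the two convolutions as a
double integral over $z',z''$ and symmetrize. The result is a sum of averages
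of
\[
\tfrac12\im(\bar b'b''\,\bar\xi'\xi'')\,\im(\bar\xi'\xi''),
\]
where $b'=b(z')$, $\xi'=\xi_n(z')$, $b''=b(z'')$ and $\xi''=\xi_{n'}(z'')$. Now
$\re(\bar b'b'')\ge1/2$ and $|\im(\bar b'b'')|\lesssim|z'-z''|^\alpha$.
Completing the square in $\im(\bar\xi'\xi'')$ bounds this expression below by
$-C|z'-z''|^{2\alpha}|\xi'|^2|\xi''|^2$. Hence
\begin{equation}\label{Gpart}
\im(\overline{A^G}B^G)\ge-C\eps^{2\alpha}(e^*)^2 .
\end{equation}

\emph{The other two terms.} Let $a_k(z)=a(x+i(|y|+k^{-1}))$ and
$b_k=1/\bar a_k$. Then $|a-a_k|+k^{-1}|\nabla a_k|\lesssim k^{-\alpha}
\le\eps^{2\alpha}$, and likewise for $b_k$. Put
\[
d=k^{-1}\nabla[\rho],\qquad q=k^{-1}[b_k\nabla\rho],\qquad r=[a_k\rho].
\]
From \eqref{Lid} and the bounds $|L|\lesssim e$, $|\nabla\rho|\le ke$, we get
\begin{align*}
\mathcal L&=-\frac{\dv q}{4k}+O(\eps^{2\alpha}e^*+[\sigma]/k),
& q&=b\,d+O(\eps^\alpha e^*),\\
[a\rho]&=r+O(\eps^{2\alpha}e^*),
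& k^{-1}\nabla r&=a\,d+O(\eps^\alpha e^*).
\end{align*}
Moreover $|\mathcal L|+|q|+|r|\lesssim[e]\lesssim e^*$. Since $\bar ba=1$, we
have $\re(\bar q\cdot k^{-1}\nabla r)\ge\frac34|d|^2-C\eps^{2\alpha}(e^*)^2$.
We integrate by parts on $\R^2$ and use $k^{-1}\le\eps^{2\alpha}$. This gives
\begin{equation}\label{Lpart}
\iint\gamma^2\re(\bar{\mathcal L}[a\rho])\ge\tfrac3{16}\|\gamma d\|^2
-C_\gamma(\eps^{2\alpha}Q+\Lambda H/k).
\end{equation}
The Fourier transform of $q$ is supported in $|\xi|\le k/5$. On such functions,
$\dv$ agrees with a Fourier multiplier $i\xi\chi(\xi/k)$ of norm at most $k/2$,
whose commutator with $\gamma$ has norm $O_\gamma(1)$. Thus
$\|\gamma\dv q\|\le\frac k2\|\gamma q\|+C_\gamma\|q\|$. It follows that
\begin{equation}\label{Lsq}
\iint\gamma^2|\mathcal L|^2\le\tfrac18\|\gamma d\|^2
+C_\gamma\big(\eps^{2\alpha}Q+\Lambda^2(k\eps)^{-1}\big).
\end{equation}

All terms of \eqref{split} are even in $y$, so their integrals over $y>0$ are
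half of those over $\R^2$. By \eqref{Vx},
\[
\im(\bar V_xV_y)=\im(\overline{[A]}\,[B])+O\big([e](\sigma_\eps+|K|)\big).
\]
Combining \eqref{Gpart}--\eqref{Lsq}, we obtain the asserted inequality with
the middle term replaced by $-C_\gamma$ times
\[
\eps^{2\alpha}Q+\Lambda Hk^{-4/3}\eps^{-1}+\Lambda^2(k\eps)^{-1}.
\]
By Lemma \ref{sizes} and the choice of $\eps$, this is
$O\big(k^{-c}(\Lambda^{4/3}J^{1/3}+\Lambda^2)\big)$. Finally,
$\Lambda^{4/3}J^{1/3}\le J+\Lambda^2$.
\end{proof}

We next treat the boundary term of \eqref{stokes}. Put $W=V_2(\cdot,0)$ and
$\tau=\im a/\re a$ on $y=0$, so that $\|\tau\|_{C^\alpha}\lesssim\delta$.

\begin{lemma}\label{wall}
Assume \eqref{H} and \eqref{T}. For $g\in C_b^1(\R)$,
\[
\int_{y=0}g\,W\,\partial_xV_1\,dx=-\frac12\int g\tau\,(W^2)'\,dx
+O\Big(\Lambda\int|g|\sigma_\eps+\Lambda^2\eps^{\alpha-\beta}\sup|g|\Big).
\]
\end{lemma}

\begin{proof}
By \eqref{Nprime}, $\re N'=-\tau\im N'+O(\int\sigma\,dy)$. It suffices to show
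that $\eta_\eps*(\tau\im N')-\tau W'$ has $L^1$ norm
$O(\Lambda\eps^{\alpha-\beta})$. Its pairing with a function $\psi$ satisfying
$|\psi|\le1$ is $\int h\im N'$, where
\[
h(s)=\int\psi(x)\,\eta_\eps(x-s)\,(\tau(s)-\tau(x))\,dx .
\]
We have $|h|\lesssim\eps^\alpha$ and $\|h\|_{C^\alpha}\lesssim1$. Hence
$\|h\|_{C^\beta}\lesssim\eps^{\alpha-\beta}$, and Lemma \ref{linear}(b)
applies.
\end{proof}

\begin{corollary}\label{Jbound}
Under \eqref{H} and \eqref{T}, $J\lesssim\Lambda^2$.
\end{corollary}

\begin{proof}
Take $g=\gamma=1$ and $\mu_0=0$ in \eqref{stokes}, Proposition \ref{quad} and
Lemma \ref{wall}. We have $\|W^2\|_{L^1}\lesssim\Lambda$. By Lemma
\ref{linear}(c), the $L^1$ modulus of continuity of $W^2$ is
$O(\Lambda^2\ell^{1-\beta})$. Young's inequality \eqref{young} then gives
$|\int\tau(W^2)'|\lesssim\Lambda^2$. Hence
$J\lesssim\Lambda^2+k^{-c}J$.
\end{proof}

\subsection{Removing the vertical component}
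Let $\psi_0,\psi_1$ be real even cutoffs such that $\psi_0=1$ on
$[-\frac1{16},\frac1{16}]$, $\supp\psi_0\subset(-\frac18,\frac18)$, $\psi_1=1$
on $[-\frac14,\frac14]$ and $\supp\psi_1\subset[-\frac12,\frac12]$. We use the
same letters for the operators $\psi_n(D_x/k)$. Let
$\chi(x)\in C_c^\infty(-2,2)$ equal $1$ on $[-\frac32,\frac32]$.

\begin{lemma}\label{filter}
Let $\phi\in H^2(\R^2)$ be even in $y$ and supported in $[-1,1]^2$, with
$\|\phi\|+k^{-1}\|P\phi\|\lesssim1$. Put
\[
\Lambda=1+k^{-2/3}\sup_y\int e_\phi\,dx,\qquad v=\phi-\chi\psi_0\phi .
\]
Then $\sup_y\|\psi_1\phi(\cdot,y)\|\lesssim1$, and $v$ satisfies \eqref{H} and
\eqref{T}. Moreover $Pv=(1-\psi_0)P\phi+f_1+f_2$, where
\begin{equation}\label{f12}
\|f_1\|\lesssim k\big\||y|^{\alpha-1}\psi_1\phi\big\|+1,\qquad
k^{-1}\iint|f_2|\,e_v^{1/2}\lesssim\Lambda k^{2/3-\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\|\nabla^n\phi\|\lesssim k^n$ for $n\le2$. At height $y$, the
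commutator $\psi_nw-w\psi_n$ has norm $O(k^{-1}|y|^{\alpha-1})$ on $L^2_x$.
Since $|y|^{\alpha-1}$ is square integrable near $0$, the function
$h=\psi_1\phi$ satisfies $\int\|Ph(\cdot,y)\|\,dy\lesssim k$. Because $w>1/2$,
the energy
\[
E(y)=\int\big(|h_y|^2+k^2w|h|^2-|h_x|^2\big)\,dx
\]
is comparable to $\|h_y\|^2+k^2\|h\|^2$. It obeys
$|E'|\lesssim\|Ph(\cdot,y)\|E^{1/2}+|y|^{\alpha-1}E$ and vanishes for $y>1$.
Gronwall's inequality gives $E\lesssim k^2$, which is the first assertion.

The function $(1-\chi)\psi_0\phi$ is $O(k^{-\infty})$ in $H^2$. So the formula
for $Pv$ holds with
\[
f_1=k^2(\psi_0w-w\psi_0)\psi_1\phi+O(k^{-\infty}),\qquad
f_2=k^2\psi_0\,w\,(1-\psi_1)\phi .
\]
The bound for $f_1$ is clear. By the frequency supports, $w$ may be replaced in
$f_2$ by $w-\psi_0(D_x/k)w$. By \eqref{coef}, this function is
\[
O\big(\min(k^{-\alpha},k^{-2}|y|^{\alpha-2})\big)
=O(k^{-\alpha}\la ky\ra^{\alpha-2}).
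\]
Also $\int e_v\,dx\lesssim\int e_\phi\,dx$ for each $y$. Integration in $y$
proves \eqref{f12}, and \eqref{H} follows.

Finally, $v_0=(1-\psi_0)\phi$ has $x$-frequencies at least $k/16$ in absolute
value. It is therefore the convolution in $x$ of $k^{-1}\partial_xv_0$ with
$k\kappa(kx)$, for a fixed bounded rapidly decreasing $\kappa$. The
Cauchy--Schwarz inequality and the bound
$\eta_\eps*k|\kappa(k\,\cdot)|\lesssim\eta_\eps$ give \eqref{T}.
\end{proof}

\begin{proposition}\label{trace}
For $\phi$ as in Lemma \ref{filter},
\[
\sup_y\int e_\phi\,dx\lesssim k^{2/3}.
\]
In particular, both $\phi$ and $v$ satisfy \eqref{H} with $\Lambda\lesssim1$.
\end{proposition}

\begin{proof}
Let $v$ and $\Lambda$ be as in Lemma \ref{filter}. The one-dimensional Sobolev
inequality at scale $k^{-1}$, Lemma \ref{sizes} and Corollary \ref{Jbound} give
\[
\|v(\cdot,y)\|^2\lesssim\int[e_v](x,y)\,dx\lesssim k^{2/3}\Lambda^{2/3}+\Lambda .
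\]
Since $\psi_0=\psi_0\psi_1$, Lemma \ref{filter} gives the same bound for
$\|\phi(\cdot,y)\|^2$. The elliptic estimate on horizontal strips of width
$k^{-1}$ gives
$k^{-2}\|\nabla\phi(\cdot,y)\|^2\lesssim\sup_{y'}\|\phi(\cdot,y')\|^2+1$.
Therefore $\Lambda\lesssim\Lambda^{2/3}+k^{-2/3}\Lambda$, and so
$\Lambda\lesssim1$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S4}

We pass to subsequences without comment and usually omit the index $j$.
Constants may now depend on $\Gamma$, $\Phi$ and $m$. Let $\mm$ be the interior
defect measure on $\Omega\times S^1$ (see \S\ref{A2}). Its support is invariant
under motion along straight segments in $\Omega$. If $x_*\in\Omega$, then
$\supp m$ contains a segment centred at $x_*$, contrary to the strict convexity
of $\Phi$. So $x_*\in\Gamma$. We assume that $\partial_\nu\Phi(x_*)>0$ and
derive a contradiction.

\subsection{The limit near $x_*$}
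After a similarity of the plane we have a chart $F=X+iY$ as in \S\ref{A1}, with
$F(0)=x_*=0$ and $a(0)=1$. We identify $m$ with its pullback. Fix
$\zeta\in C_c^\infty((-1,1)^2)$, even in $y$ and equal to $1$ on
$[-\frac12,\frac12]^2$. In any chart, the function $\phi=\zeta\cdot(u\circ F)$
satisfies
\begin{equation}\label{local}
\limsup_j\big(\|\phi\|+k^{-1}\|P\phi\|\big)^2\lesssim m([-1,1]\times[0,1]).
\end{equation}
Moreover, $e_\phi\to0$ in $L^1$ and $k^{-1}P\phi\to0$ in $L^2$ on compact
subsets of $\{y\ge0\}$ that do not meet $\supp m$. Also $k^{-1}P\phi\to0$ in
$L^2([-\frac12,\frac12]^2)$.

By \eqref{Lid}, the quantity $L$ formed from $\phi$ tends weakly to zero. Hence
$G$ and $S$ have the same weak limit. It is a nonnegative matrix measure $G^0$
on $\{y\ge0\}$, with trace $\zeta^2m$. Over $y>0$ it is the second moment of the
direction under $\zeta^2\mm$, written in the frame of the chart. By Proposition
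\ref{trace} and Lemma \ref{linear}(a), $G^0_{22}$ gives no mass to $\{y=0\}$.

Since $\partial_\nu\Phi(0)>0$, we may shrink the chart so that two properties
hold. First, $y\lesssim|x|$ on $\supp m$. Second, the directions in $\supp\mm$
stay a fixed angle away from the vertical. Indeed, a nearly vertical ray
starting near $0$ and followed upwards remains in $\Omega$ until it enters
$\{\Phi>\Phi(0)\}$. Consequently $G^0_{11}\gtrsim\tr G^0$.

Let $N_j,\mu_j$ be the fluxes of \S\ref{S2} formed from $\phi$. For small $x_0$,
the part of $\supp m$ over $|x|\le x_0$ lies close to $y=0$, where $\zeta=1$.
Therefore $R_1\to0$ in $L^1(-x_0,x_0)$. Also, on $(-x_0,x_0)$ the functions
$\mu_j$ converge weakly to a positive measure $\mu$ that is comparable to the
projection of $m$ to the $x$-axis.

\subsection{The flux through $x_*$ is positive}
Let $I=[x_1-r,x_1+r]$, and suppose that the concentric double $2I$ lies in
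$(-x_0,x_0)$. Let $\theta\ge0$ be a bump function supported in $I$, with
$\int\theta=1$ and $\theta\lesssim r^{-1}$. For $x\in I$,
\[
N_j(x)-\int\theta N_j=\int K_xN_j',\qquad
K_x(s)=\int_{-\infty}^s\theta-1_{s>x},
\]
and $K_x$ is supported in $I$. By \eqref{Nprime}, uniformly for $x\in I$,
\[
\mu_j(x)-\int\theta\mu_j
=\int K_x(s)\re\big(i\bar a(x)b(s)\big)p(s)\,ds
+O\Big(r^\alpha\int\theta|N_j|\Big)+o(1).
\]
Pass to the chart centred at $x_1$ and rescaled by $2r$. The function
multiplying $p$ vanishes at the jump of $K_x$, so in the new variable its
$C^\alpha$ norm is $O(r^\alpha)$. In the new chart, the squared norm in
\eqref{local} is $O(r^{-2}\mu(2I))$ when $u$ is left unnormalized. Proposition
\ref{trace} and Lemma \ref{linear}(b) now give
\[
\limsup_j\ \sup_{x\in I}\Big|\mu_j(x)-\int\theta\mu_j\Big|
\lesssim r^{\alpha-1}\mu(2I).
\]
It follows that $\mu$ has a locally bounded density, still denoted $\mu$, and
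that
\begin{equation}\label{harnack}
\osc_I\mu\lesssim r^\alpha\sup_{2I}\mu .
\end{equation}
In particular, $\mu$ is H\"older continuous with exponent $\alpha$.

We claim that $\mu(0)>0$. For small $r$, let $x_1$ maximize $\mu(x)e^{-|x|/r}$
on $|x|\le x_0/2$. Since $0\in\supp\mu$, we have $\mu(x_1)>0$, and $x_1\to0$ as
$r\to0$. Then $\sup_{2I}\mu\le e^2\mu(x_1)$, so
$\osc_I\mu\lesssim r^\alpha\mu(x_1)$ by \eqref{harnack}. If $|x_1|\ge r$, the
endpoint of $I$ nearest to $0$ has $\mu\le e^{-1}\mu(x_1)$. This is impossible
for small $r$. Thus $0\in I$ and $\mu(0)\ge\mu(x_1)/2>0$.

So $\supp m$ meets every vertical line near $0$. Since $\Phi\circ F$ increases
with $y$, this forces $\Phi(F(x,0))\le\Phi(0)$ for all small $x$. Hence
$\nabla\Phi(0)$ is normal to $\Gamma$. By strict convexity, $Y\le-cX^2$ on
$\supp m$ near $0$, for some $c>0$. We also have $Y\ge y/2-C|x|^{1+\alpha}$.
After decreasing $c$ we obtain
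\begin{equation}\label{cusp}
y\lesssim|x|^{1+\alpha},\qquad Y\le-cx^2\qquad\text{on }\supp m\text{ near }0 .
\end{equation}
Furthermore, at points of $\supp\mm$ with $|x|\le r$ the direction has slope
$O(r^\alpha)$. Indeed, on $|x|\le3r$ the boundary has slope $O(r^\alpha)$ and
height $O(r^{1+\alpha})$. A much steeper ray, followed upwards for a distance
$r$, would therefore stay in $\Omega$ and reach $Y>0$.

\subsection{Rescaling}
Replace $F$ by $r^{-1}F(r\,\cdot)$ and $u$ by $(r/\mu(0))^{1/2}u(r\,\cdot)$, and
form $\phi$ in the new chart. From now on $r$ is small and fixed while
$j\to\infty$, and implicit constants do not depend on $r$. The bounds
\eqref{coef} hold with
\[
\delta\asymp r^\alpha .
\]
By \eqref{local}, Lemma \ref{filter} applies to $\phi$, and $\Lambda\lesssim1$.
The preceding subsection gives the following facts on $|x|\le1$.
\begin{enumerate}
\item[(i)] The support of $m$ lies in $0\le y\le y^*(x)$, where $y^*$ is
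defined by $Y(x,y^*(x))=-crx^2$. We have
$y^*(x)+|Y(x,0)|\lesssim\delta|x|$.
\item[(ii)] $G^0_{22}\lesssim\delta^2G^0_{11}$ and
$|G^0_{12}|\lesssim\delta G^0_{11}$.
\item[(iii)] On $|x|\le\frac12$, the weak limit $N^0$ of the fluxes $N_j$
satisfies $N^0=1+O(\delta)$.
\end{enumerate}

We now replace $\phi$ by $v=\phi-\chi\psi_0\phi$. On $|y|\le h$, the norm of
$\psi_1\phi$ is $O(h^{1/2})$ by Lemma \ref{filter}. On $|y|\ge h$ it tends to
zero. This is because $\phi$ is bounded in the semiclassical $H^1$ norm and its
defect measure is carried by $|\xi_1|=1+O(\delta)$, outside $\supp\psi_1$.
Letting $h\to0$, we conclude that
\[
\|\psi_1\phi\|\to0,\qquad \big\||y|^{\alpha-1}\psi_1\phi\big\|\to0 .
\]
Interpolation with the $H^2$ bound gives $\iint e_{v-\phi}\to0$. So $v$ has the
same limits $G^0$ and $N^0$ as $\phi$. By (i), $k^{-1}P\phi\to0$ in
$L^2(|x|\le\frac12)$. By \eqref{f12} and the pseudolocality of $\psi_0$, the
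source $\sigma$ of $v$ tends to zero in $L^1(|x|\le\frac38)$. Hence
\begin{equation}\label{nosource}
\int_{|x|\le1/4}\sigma_\eps\,dx\to0 .
\end{equation}

All quantities below are formed from $v$. Let $g\in C_c^\infty(-\frac14,\frac14)$
be nonnegative, with $\|g'\|_{L^\infty}+\|g''\|_{L^1}\le10$. The implicit
constants do not depend on $g$, although the $o(1)$ terms may. The function
$\gamma=\sqrt g$ is Lipschitz. Proposition \ref{quad}, Corollary \ref{Jbound},
\eqref{nosource} and \eqref{stokes} with $\mu_0=1$ give
\begin{equation}\label{T1T2}
T_1+T_2\ge-o(1),
\end{equation}
where
\[
T_1=\iint_{y>0}g'(V_1-1)\im[A],\qquad T_2=\int_{y=0}g\,(V_1-1)\,W'\,dx .
\]

\subsection{The boundary term}
By Lemma \ref{linear}(c), the fluxes $N$ are precompact in $L^1$. Hence
$V(\cdot,0)=\eta_\eps*N$ converges to $N^0$ in $L^1$, while staying uniformly
bounded. The limit satisfies the estimate of Lemma \ref{linear}(c) as well.
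Integration by parts, (iii), Lemma \ref{wall} and \eqref{nosource} give
\[
T_2=\frac12\int g\tau\,(h_j^2)'\,dx+O(\delta^2)+o(1),\qquad h_j=\chi_1W .
\]
Here $\chi_1\in C_c^\infty(-\frac12,\frac12)$ equals $1$ on
$[-\frac14,\frac14]$. The $L^1$ modulus of continuity of $h_j^2$ is
$O(\ell^{1-\beta})$, uniformly in $j$. For each $\ell$ it converges to that of
$(\chi_1\im N^0)^2$. By (iii), the latter is $O(\delta\ell^{1-\beta})$, and
$\|(\chi_1\im N^0)^2\|_{L^1}\lesssim\delta^2$. Since
$\|g\tau\|_{C^\alpha}\lesssim\delta$, \eqref{young} and dominated convergence
yield
\begin{equation}\label{T2est}
T_2=O(\delta^2)+o(1).
\end{equation}

\subsection{The interior term}
By (ii), the $L^1$ norms of $[G_{22}]$ and $[G_{12}]$ are $O(\delta^2)+o(1)$ and
$O(\delta)+o(1)$. Since $|\rho_y|\le2k(\rho G_{22})^{1/2}$, \eqref{Lid} also
gives
\[
\|[L]\|_{L^1}\lesssim(k\eps)^{-2}+k^{-1}\|\rho_y\|_{L^1}+k^{-1}
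\lesssim\delta+o(1).
\]
We may take $b$ outside the brackets at the cost of an error $O(\eps^\alpha)$ in
$L^1$. Write $\equiv$ for equality up to a function of norm $O(\delta^2)+o(1)$
in $L^1(|x|\le\frac14,\ y>0)$. Since $\im b=\im a+O(\delta^2)$, we obtain
\begin{equation}\label{sym}
\im[A]\equiv(\im a)[G_{11}]+[G_{12}]\equiv(\im a)\re[A]+(\re a)\re[B].
\end{equation}

Multiply $Y$ by a cutoff in $y$ that equals $1$ for $y\le\frac12$ and vanishes
for $y\ge1$, and keep the name $Y$. For $y\le\frac12$ we have $Y_x=\im a$ and
$Y_y=\re a$. By (i), $[e]\to0$ in $L^1(y\ge\frac12)$. Put
$\Theta=\frac12(1-V_1)^2$. By \eqref{Vx} and \eqref{nosource},
\[
\Theta_y=(1-V_1)\re[A],\qquad \Theta_x\equiv-(1-V_1)\re[B].
\]
Thus \eqref{sym} gives $(1-V_1)\im[A]\equiv\Theta_yY_x-\Theta_xY_y$. Stokes'
formula now shows that
\[
T_1=\int g''Z_j\,dx+\int_{y=0}(g'Y)'\,\Theta\,dx+O(\delta^2)+o(1),\qquad
Z_j(x)=\int_0^\infty Y\,\Theta_y\,dy .
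\]
On $y=0$, the function $\Theta$ converges in $L^1(-\frac14,\frac14)$ to a
function of size $O(\delta^2)$. So the second integral is $O(\delta^2)+o(1)$.
Next,
\[
Z_j(x)=-Y(x,0)\Theta(x,0)-\int_0^{y^*}Y_y\Theta\,dy
-\int_{y^*}^\infty Y_y\Theta\,dy ,
\]
so the $Z_j$ are uniformly bounded. Let $Z$ be a weak-$*$ limit. In the middle
term, $Y_y>0$ and $\Theta\ge0$. Above $y^*$ we have $V_1\to0$ pointwise or, at
least, in $L^1_{\rm loc}$, by (i). The last term therefore tends to
$\frac12Y(x,y^*)=-\frac12crx^2$. Using (i) once more, we get
\begin{equation}\label{Z}
|Z(x)|\lesssim\delta|x|,\qquad Z(x)\le-\tfrac12crx^2+C\delta^3
\qquad\text{for a.e. }|x|<\tfrac14 .
\end{equation}
On the other hand, \eqref{T1T2} and \eqref{T2est} give
\begin{equation}\label{convex}
\int g''Z\,dx\ge-C\delta^2 .
\end{equation}

Take $g=(\frac18-|x|)_+*\theta_s$, where $\theta_s\ge0$ is a mollifier supported
in $[-s,s]$. Then
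$g''=\theta_s(\cdot-\frac18)-2\theta_s+\theta_s(\cdot+\frac18)$. Insert
\eqref{Z} into \eqref{convex} and let $s\to0$. The result is
\[
r\lesssim\delta^2\asymp r^{2\alpha}.
\]
This is false for small $r$, and Theorem \ref{T2} is proved. \qed

\section{Proof of Theorem \ref{T1} and Corollaries \ref{C1} and \ref{C2}}

Since $\Gamma$ is $C^1$, there is $\Psi\in C_c^\infty(\R^2)$ with
$\partial_\nu\Psi>0$ on $\Gamma$. Adding a small multiple of $\Psi$ to $\Phi$,
we may assume that $\partial_\nu\Phi>0$ on $\Gamma$. We may also assume that
$\Gamma\subset\{|x|<R\}$.

For $k$ in a compact subset of $(0,\infty)$, \eqref{NT} follows from Rellich's
uniqueness theorem and the Fredholm alternative. By Caccioppoli's inequality,
it then suffices to prove $k\|u\|_{L^2(\Omega_{R+1})}\lesssim\|f\|$ for large
$k$. Suppose that this fails. Then there are $k_j\to\infty$ and outgoing
solutions $u_j$ with
\[
\|u_j\|_{L^2(\Omega_{R+1})}=1,\qquad \|f_j\|=o(k_j).
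\]

For $|x|=t\ge R$, expand $u_j$ in Hankel functions. Each $|H_n^{(1)}|$ is
decreasing on $(0,\infty)$ by Nicholson's formula \cite[\S13.74]{Wa}. Hence
$\int|u_j(t,\vartheta)|^2d\vartheta$ decreases with $t$. The sequence is
therefore bounded in $L^2_{\rm loc}(\overline\Omega)$, and a subsequence of
$|u_j|^2dx$ converges to a measure $m\ne0$.

An outgoing solution of the homogeneous equation satisfies
\cite[Lemma 2.1]{CM}
\[
\int_{|x|=t}\Big(k^2|u|^2+|\partial_tu|^2-|\partial_su|^2
+t^{-1}\re(\bar u\,\partial_tu)\Big)ds
\le2k\im\int_{|x|=t}\bar u\,\partial_tu\,ds .
\]
By Green's formula, for $u=u_j$ and $t>R$ the right side equals
$2k_j\im\int f_j\bar u_j=o(k_j^2)$. Divide by $k_j^2$ and integrate against a
nonnegative cutoff in $t$. In the limit we find that $x\cdot\xi=0$ on
$\supp\mm\cap\{|x|>R\}$. No segment has this property, so $m$ is supported in
$|x|\le R$. Hence $\Phi$ attains a maximum on $\supp m$. This contradicts
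Theorem \ref{T2}. \qed

\subsection{Proof of Corollary \ref{C1}}
Let $f$ be supported in $\overline{\Omega_R}$, and let $u_f$ be the outgoing
solution of \eqref{helm}. Apply Proposition \ref{trace} in finitely many
charts, and then Theorem \ref{T1}. This gives
$\|u_f\|_{L^2(\Gamma)}\lesssim k^{1/3}k^{-1}\|f\|$ for large $k$. For bounded
$k$, the ordinary trace theorem suffices. Since $u$ and $u_f$ are both
outgoing, Green's formula gives $\int_\Omega uf=\int_\Gamma g\,u_f$. The
corollary follows by duality. \qed

\subsection{Proof of Corollary \ref{C2}}
Otherwise there is a normalized sequence as in Theorem \ref{T2} whose limit $m$
is a probability measure with $m(\omega)=0$. By Theorem \ref{T2}, a maximum
point of $\Phi$ on $\supp m$ lies in the open set $\omega$. This is a
contradiction. \qed

\section{Appendix}

\subsection{Conformal charts}\label{A1}
By the Kellogg--Warschawski theorem \cite[Theorems 3.5 and 3.6]{Po}, a
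conformal map of the disc onto a $C^{1,\alpha}$ Jordan domain, $0<\alpha<1$, is
$C^{1,\alpha}$ up to the boundary and has nonvanishing derivative there. Hence
each point of $\Gamma$ has a neighbourhood in $\overline\Omega$ that is the
image of a half disc in $\{y\ge0\}$ under such a map $F$. Cauchy's estimates
give $|F^{(n+1)}|\lesssim y^{\alpha-n}$ for $n=1,2$.

The chart centred at $x_1\in\R$ and rescaled by $r$ is
\[
z\mapsto\frac{F(x_1+rz)-F(x_1)}{rF'(x_1)},
\]
and the wave number becomes $kr|F'(x_1)|$. Let $\tilde a$ be the derivative of
this chart, extended evenly in $y$. Let $\zeta_1\in C_c^\infty((-3,3)^2)$ be
even in $y$ and equal to $1$ on $[-2,2]^2$. Then $a=1+\zeta_1(\tilde a-1)$
satisfies \eqref{coef} with $\delta\lesssim r^\alpha$.

The Dirichlet integral is conformally invariant. So if $u$ is a weak solution
of \eqref{helm}, the even extension of $u\circ F$ solves
$P(u\circ F)=w\,f\circ F$ across $y=0$. It therefore belongs to $H^2_{\rm loc}$.

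\subsection{Defect measures}\label{A2}
Let $u_j$ be as in Theorem \ref{T2}. Caccioppoli's inequality bounds
$k_j^{-1}\nabla u_j$ locally by $u_j$ and $k_j^{-2}f_j$. Along a subsequence,
$u_j$ has a semiclassical defect measure $\mm$ over $\Omega$, with parameter
$h=k_j^{-1}$. It is carried by $|\xi|=1$ and satisfies
$\xi\cdot\nabla_x\mm=0$; see \cite[Chapter 5]{Zw}. Its projection to $\Omega$ is
$m|_\Omega$, and
\[
k_j^{-2}\re(\nabla u_j\otimes\nabla\bar u_j)\rightharpoonup
\int\xi\otimes\xi\ \mm(\cdot,d\xi)\qquad\text{in }\Omega .
\]
No information about $\mm$ over $\Gamma$ is used.

\subsection{Young's inequality}
For $h\in W^{1,1}(\R)$, let
$\omega_h(\ell)=\sup_{|t|\le\ell}\|h(\cdot+t)-h\|_{L^1}$ be its $L^1$ modulus of
continuity. We use the following form of the inequality of \cite{Yo}:
\begin{equation}\label{young}
\Big|\int gh'\,dx\Big|\lesssim\|g\|_{C^\alpha}
\Big(\|h\|_{L^1}+\sum_{\ell=2^{-n}\le1}\ell^{\alpha-1}\omega_h(\ell)\Big).
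\end{equation}
To prove it, let $\theta_\ell$ be an even mollifier supported in $[-\ell,\ell]$.
Then
\[
g=g*\theta_1*\theta_1+\sum_\ell
g*(\theta_{\ell/2}+\theta_\ell)*(\theta_{\ell/2}-\theta_\ell).
\]
After an integration by parts, the term of index $\ell$ contributes at most
\[
\|(g*(\theta_{\ell/2}+\theta_\ell))'\|_{L^\infty}\,
\|h*(\theta_{\ell/2}-\theta_\ell)\|_{L^1}
\lesssim\ell^{\alpha-1}\|g\|_{C^\alpha}\,\omega_h(\ell).
\]

\end{document}
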